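\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\OPT}{\mathrm{OPT}}

\title{MNL-Prophet Revisited: Sequential Assortment Selection\\ via a Single Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Retailers and advertisers often have to commit to products one at a time, before they know which alternatives will follow. Goyal, Humair, Papadigenopoulos, and Zeevi proved optimal prophet inequalities for this problem, for a class of substitutable choice models that contains the Multinomial Logit. A fixed threshold is $(1+\gamma)$-competitive without constraints, where $\gamma$ is the prophet's probability of making a sale, and $2$-competitive under a cardinality constraint. We prove both statements together in half a page, for the same policies, choice models, and adversary. The proof evaluates one identity at two sets, the prophet's and the policy's. It needs no lemma, auxiliary choice model, linear program, or worst-case arrival order. The same computation improves the guarantee for knapsack constraints from $5$ to $4$.
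\end{abstract}

\section{Introduction}

A discrete choice model specifies the probability $\phi(i,S)$ that a customer who is shown a set $S$ of products buys product $i$. If a sale of $i$ earns $r_i$, then the assortment selection problem asks for
$$
\max_{S\in\mathcal F}\ \sum_{i\in S}\phi(i,S)\, r_i,
$$
where $\mathcal F$ is the family of feasible sets. Under the Multinomial Logit (MNL) model, the problem can be solved in polynomial time, both without constraints \cite{TvR04} and with a bound on $|S|$ \cite{RSS10}.

\paragraph{Sequential assortment selection under uncertainty.}
Goyal, Humair, Papadigenopoulos, and Zeevi \cite{GHPZ23} introduced an online version of the problem. The products have independent random parameters and are presented in an adversarial order, and each must be kept or discarded on the spot. Keeping a product has two costs: it occupies a place in the assortment, and it draws demand away from every other product that is kept.

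\paragraph{The Prophet Inequality benchmark.}
A policy is compared with a prophet, who sees all the parameters before choosing. The main result of \cite{GHPZ23} is that the two costs together are no worse than the factor $2$ of the classical Prophet Inequality. It consists of an unconstrained theorem, with the sharper factor $1+\gamma$, and a cardinality-constrained theorem. Our aim is a simpler proof of both.

\subsection{Summary of Results and Contribution}

The policies of \cite{GHPZ23} subject each item to a threshold test. Let $z_i$ be the margin by which item $i$ passes the test at threshold $\tau$. The revenue $f(S)$ of \emph{every} feasible set satisfies
$$
f(S)-\tau=\sum_{i\in S}m_i(S)\,z_i-\tau\,h(S),
$$
with explicit weights $m_i(S)\in[0,1]$ and an explicit non-increasing set function $h$. For the prophet, we bound the weights from above by $1$. For the policy, we bound them from below by a value of $h$ that does not depend on item $i$. Taking expectations finishes the proof.

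\paragraph{Outline of results.}
Section~\ref{sec:main} gives this proof of Theorems 3.2 and 4.2 of \cite{GHPZ23}. It uses only the definitions of Section~\ref{sec:prelim}. Section~\ref{sec:hard} verifies that both guarantees are tight. Section~\ref{sec:ext} reuses the computation for weaker assumptions and for knapsack constraints, where it replaces the randomized $5$- and $8$-competitive policies of \cite{GHPZ23} by deterministic $4$- and $5$-competitive ones.

\paragraph{Relation to the existing proofs.}
We know of two earlier analyses, and ours shares an ingredient with each.

Goyal et al.\ prove their two theorems separately, through three lemmas. The sum $\sum_i m_i(S)z_i$ already occurs in their decomposition of the policy's revenue \cite[Section 4.1]{GHPZ23}. In the cardinality-constrained case, they select a worst-case order for each realization and track the set held before each arrival. They then estimate the two terms of the decomposition one at a time, and reach the prophet's revenue through a further chain of inequalities.

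El Housni and Hennebelle \cite[Section 2]{EH26} treat the constrained and unconstrained cases together, for MNL demand. They select a revenue-minimizing truncation of every set, and build from it an auxiliary choice model with distorted weights and revenues. They bound the benchmark by a linear program and obtain their threshold from a fixed-point equation. Their Theorem 7 gives the factor $2$ in the sequential problem, for finitely supported distributions and against a stronger prophet. Under MNL demand, our $h$ is the no-purchase probability of their auxiliary model, and our identity can be recovered from their formula for the distorted revenue.

Our observation is that the identity holds directly in the given choice model, under the general conditions of \cite{GHPZ23}, and that it serves the prophet and the policy alike. This makes the other constructions in both analyses unnecessary. The simplification is thus in the deterministic part of the argument. The probabilistic step, which deletes one item to gain independence, is that of \cite{GHPZ23}, and in the unconstrained case our proof specializes to a condensed form of theirs.

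\subsection{Overview of Related Work}

\paragraph{Offline assortment selection.}
Under MNL demand, the inequality $f(S)\ge\tau$ is equivalent to an inequality that is additive over the items of $S$; see, e.g., Rusmevichientong et al.\ \cite{RSS10}. Our identity is a form of this linearization. Gallego and Berbeglia \cite{GB21} use the stand-alone probabilities $\phi(i,\{i\})$ to bound the revenue under general substitutable models.

\paragraph{Prophet inequalities.}
The classical inequality is due to Krengel, Sucheston, and Garling \cite{KS78}, and Samuel-Cahn \cite{SC84} showed that one threshold attains it. The division of the reward into a threshold part and a surplus part underlies her proof and that of Kleinberg and Weinberg \cite{KW12}; see Zhang \cite{Zha26} for a recent account. Charging a price per unit of size, and treating small and large items separately, are standard devices for knapsack constraints \cite{DFKL20,GHPZ23}.

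\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Definition}

We use the model of \cite{GHPZ23}. Each item $i\in N=[n]$ has a revenue $r_i\ge0$ and a demand parameter $d_i$. The pairs $(r_i,d_i)$, called realizations, are drawn independently from known distributions. The two coordinates of a pair may be correlated. For each $S\subseteq N$, the demand parameters determine a probability distribution $\phi(\cdot,S)$ on $S\cup\{0\}$, where $0$ stands for leaving without a purchase. The revenue and the purchase probability of $S$ are
$$
f(S)=\sum_{i\in S}\phi(i,S)\,r_i
\qquad\text{and}\qquad
\psi(S)=1-\phi(0,S).
$$

\paragraph{Sequential assortment selection.}
A policy sees the realizations one by one and irrevocably accepts or rejects each item, ending with a feasible set $A$. Let $S^*$ be a feasible set that maximizes $f$ for the realized parameters, and put
$$
\OPT=\E{f(S^*)}
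\qquad\text{and}\qquad
\gamma=\E{\psi(S^*)}.
$$
We assume $\OPT<\infty$, so that the thresholds are finite. A policy is $\rho$-competitive if $\E{f(A)}\ge\OPT/\rho$.

\paragraph{Adversarial arrival.}
The order is chosen by an almighty adversary, who knows all realizations and may react to the policy's decisions.

\paragraph{Notation.}
We write $p_i=\phi(i,\{i\})$ and $q_i=\phi(0,\{i\})=1-p_i$. Further, $S-i=S\setminus\{i\}$, $x^+=\max(x,0)$, $1/\infty=0$, and $v(S)=\sum_{i\in S}v_i$ for any vector $v$.

\subsection{Multinomial Logit Choice Model and Sufficient Conditions}

\paragraph{Multinomial Logit choice model.}
Here $d_i$ is an attraction $v_i\ge0$, the outside option has a fixed attraction $v_0$, and $\phi(i,S)=v_i/(v_0+v(S))$ for $i\in S\cup\{0\}$.

\paragraph{Sufficient conditions.}
A model is \emph{substitutable} if $\phi(i,S)\ge\phi(i,T)$ whenever $S\subseteq T$ and $i\in S\cup\{0\}$. The following three conditions are those of \cite{GHPZ23}, with denominators cleared in the third.

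\begin{condition}[Independent Evaluation]\label{c1}
The distribution $\phi(\cdot,S)$ is a function of $(d_j)_{j\in S}$ alone.
\end{condition}

\begin{condition}[Negative Correlation]\label{c2}
Whenever $i\in S$, we have $\phi(i,S)\ge p_i\,\phi(0,S-i)$.
\end{condition}

\begin{condition}[Independence of Irrelevant Alternatives]\label{c3}
Whenever $i\in S$, we have $q_i\,\phi(i,S)=p_i\,\phi(0,S)$. The \emph{weak version} requires only $q_i\,\phi(i,S)\ge p_i\,\phi(0,S)$.
\end{condition}

By inspection, MNL is substitutable and satisfies Conditions~\ref{c1} and~\ref{c3}. The remaining condition is then automatic.

\begin{proposition}\label{prop:redundant}
In a substitutable model, the weak version of Condition~\ref{c3} implies Condition~\ref{c2}.
\end{proposition}

\begin{proof}
Add $p_i\,\phi(i,S)$ to both sides of the weak version, and apply substitutability:
\[
\phi(i,S)\ge p_i\Big(1-\sum_{j\in S-i}\phi(j,S)\Big)
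\ge p_i\Big(1-\sum_{j\in S-i}\phi(j,S-i)\Big)
=p_i\,\phi(0,S-i).\qedhere
\]
\end{proof}

\section{Optimal Threshold Policy with and without Cardinality Constraints}\label{sec:main}

In this section a set is feasible if it has at most $k$ items, where $k$ is a positive integer or $\infty$. Given a threshold $\tau\ge0$, the \emph{margin} of item $i$ is
$$
z_i=p_i(r_i-\tau)-\frac{q_i\,\tau}{k}.
$$
The following policy is Algorithm 3.1 of \cite{GHPZ23} when $k=\infty$, and their Algorithm 4.1 when $k<\infty$.

\begin{algorithm}\label{alg:main}
Call item $i$ \emph{eligible} if $r_i\ge\tau$ (when $k=\infty$) or if $z_i\ge0$ (when $k<\infty$). Accept each eligible item that arrives while fewer than $k$ items are held.
\end{algorithm}

Let $E$ be the set of eligible items. In both cases, $z_i\ge0$ for $i\in E$ and $z_i\le0$ for $i\notin E$. The guarantee is expressed through
$$
\gamma_k=\E{\psi(S^*)+\phi(0,S^*)\,\frac{|S^*|}{k}},
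$$
which is always at most $1$ and equals $\gamma$ when $k=\infty$.

\begin{theorem}\label{thm:main}
Consider a substitutable model that satisfies Conditions~\ref{c1} and~\ref{c2} and, if $k<\infty$, Condition~\ref{c3}. For every $0\le\tau\le\OPT/(1+\gamma_k)$, Algorithm~\ref{alg:main} achieves $\E{f(A)}\ge\tau$ against an almighty adversary. In particular:
\begin{enumerate}
\item[(a)] Without constraints, it is $(1+\gamma)$-competitive for $\tau=\OPT/(1+\gamma)$, and $2$-competitive for $\tau=\OPT/2$.
\item[(b)] Under a cardinality constraint, it is $2$-competitive for $\tau=\OPT/2$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are Theorems 3.2 and 4.2 of \cite{GHPZ23}. By Proposition~\ref{prop:redundant}, Condition~\ref{c2} need not be assumed in (b).

\subsection{Proof of Theorem~\ref{thm:main}}

For $S\subseteq N$ and $i\in S$, let
$$
h(S)=\phi(0,S)\Big(1-\frac{|S|}{k}\Big)^+
\qquad\text{and}\qquad
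m_i(S)=\frac{\phi(i,S)}{p_i}.
$$
(If $p_i=0$, then $\phi(i,S)=0$ and $q_i=1$, and we set $m_i(S)=\phi(0,S)$.) By substitutability, $h$ is non-increasing and $0\le m_i(S)\le1$.

We have $m_i(S)\,p_i=\phi(i,S)$ and, when $k<\infty$, Condition~\ref{c3} gives $m_i(S)\,q_i=\phi(0,S)$. Hence $m_i(S)\,z_i=\phi(i,S)(r_i-\tau)-\phi(0,S)\,\tau/k$. Summing over $i\in S$ yields
\begin{equation}\label{eq:identity}
\sum_{i\in S}m_i(S)\,z_i=f(S)-\tau+\tau\,h(S)
\qquad\text{whenever }|S|\le k.
\end{equation}

\paragraph{The prophet.}
Take $S=S^*$ in \eqref{eq:identity}. The weights lie in $[0,1]$ and $\E{h(S^*)}=1-\gamma_k$, so
\begin{equation}\label{eq:prophet}
\sum_{i\in N}\E{z_i^+}\ \ge\ \OPT-\gamma_k\tau\ \ge\ \tau.
\end{equation}

\paragraph{The policy.}
Whatever the order, $A\subseteq E$, and either $A=E$ or $|A|=k$. Thus $h(A)=h(E)$. Consider an item with $z_i>0$, so that $i\in E$ and $p_i>0$. If $i\in A$, then Condition~\ref{c2} gives $m_i(A)\ge\phi(0,A-i)\ge h(E-i)$. If $i\notin A$, then $E-i$ contains the $k$ items of $A$, so $h(E-i)=0$. Since $z_i\ge0$ on $A$, taking $S=A$ in \eqref{eq:identity} gives
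\begin{equation}\label{eq:policy}
f(A)-\tau\ \ge\ \sum_{i\in N}z_i^+\,h(E-i)-\tau\,h(E).
\end{equation}
By Condition~\ref{c1}, $z_i$ depends only on item $i$ and $h(E-i)$ only on the other items, so the two are independent. Taking expectations, and then using $h(E-i)\ge h(E)$ and \eqref{eq:prophet}, we obtain
$$
\E{f(A)}-\tau\ \ge\ \Big(\sum_{i\in N}\E{z_i^+}-\tau\Big)\,\E{h(E)}\ \ge\ 0.
$$
This proves the theorem.\qed

\medskip
The derivation of \eqref{eq:prophet} does not use independence. The theorem therefore still holds if $\OPT$ and $\gamma_k$ are computed under any joint distribution of the items with the given marginals, as in the stronger benchmark of \cite{EH26}.

\section{Hardness Results}\label{sec:hard}

For completeness, we check that Theorem~\ref{thm:main} is tight. We use the two-item instance of \cite[Section 5]{GHPZ23}, with slightly different parameters. The prophet needs only one item in it, so it works for every $k$.

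\begin{proposition}
For every $k$, $g\in(0,1)$, and $\epsilon\in(0,1)$, there is an MNL instance with $|\gamma-g|\le\epsilon$ on which no policy is $(1+g-\epsilon)$-competitive.
\end{proposition}

\begin{proof}
Let $v_0=1$ and $\delta\in(0,1)$. Item $1$ arrives first, with $r_1=1$ and $v_1=g/(1-g)$. Item $2$ has $v_2=\delta$. Its revenue is $(1+\delta)/\delta^2$ with probability $\delta$, and $0$ otherwise.

If $r_2=0$, then $S^*=\{1\}$, which earns $g$. If $r_2>0$, then $f(\{2\})=1/\delta$, and $f(\{1,2\})$ is a weighted average of $1/\delta$ and $1$, so $S^*=\{2\}$. Hence $\OPT\to1+g$ and $\gamma\to g$ as $\delta\to0$.

A policy that rejects item $1$ earns at most $\E{f(\{2\})}=1$ in expectation. One that accepts it earns at most $g+\E{v_2r_2}/(1+v_1)=g+(1+\delta)(1-g)\le1+\delta$. The claim follows for small $\delta$.
\end{proof}

This matches the factor $1+\gamma$ in part (a). Letting $g\to1$ matches the factor $2$ in part (b).

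\section{Extension to Weaker Conditions and Knapsack Constraints}\label{sec:ext}

Under a knapsack constraint, the realization of item $i$ also includes a size $b_i\in[0,B]$, and $S$ is feasible if $b(S)\le B$. We replace $1/k$ by a \emph{load} $a_i\ge0$, and redefine
$$
z_i=p_i(r_i-\tau)-a_ic_i\tau
\qquad\text{and}\qquad
h(S)=\phi(0,S)\,(1-a(S))^+.
$$
Here $c_i=q_i$ for all $i$ if the model satisfies the weak version of Condition~\ref{c3}, and $c_i=1$ for all $i$ otherwise. The loads, and the ratios $\rho$ that we prove, are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lccc}
\hline
Constraint & Load $a_i$ & $\rho$ under Condition~\ref{c3} & $\rho$ in general\\
\hline
Cardinality & $1/k$ & $2$ & $2+\gamma$\\
Knapsack with all $b_i\le\beta B$, $\beta<1$ & $\frac{b_i}{(1-\beta)B}$ & $\frac{2-\beta}{1-\beta}$ & $\frac{3-2\beta}{1-\beta}$\\
General knapsack & $2b_i/B$ & $4$ & $5$\\
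\hline
\end{tabular}
\end{center}

\begin{algorithm}\label{alg:ext}
In the first two rows, call $i$ eligible if $z_i\ge0$. In the third row, first choose whichever of the size ranges $I=[0,B/2]$ and $I=(B/2,B]$ has the larger value of $\sum_i\E{z_i^+\mathbf 1\{b_i\in I\}}$, and call $i$ eligible if $z_i\ge0$ and $b_i\in I$. Accept each eligible item that fits when it arrives.
\end{algorithm}

\begin{theorem}\label{thm:ext}
Consider a substitutable model that satisfies Conditions~\ref{c1} and~\ref{c2}, and let $\rho$ be as in the table. For every $0\le\tau\le\OPT/\rho$, Algorithm~\ref{alg:ext} achieves $\E{f(A)}\ge\tau$ against an almighty adversary.
\end{theorem}

The first row contains Theorem 4.3 of \cite{GHPZ23}, and shows that its ratio can be achieved without any version of Condition~\ref{c3}. For the two knapsack rows, \cite{GHPZ23} obtain $\frac{2-\beta}{1-\beta}$ and $5$ under Condition~\ref{c3}, and $\frac{3-\beta}{1-\beta}$ and $8$ under its weak version, using a slightly different test.

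\subsection{Proof of Theorem~\ref{thm:ext}}

For $i\in S$ we have $\phi(0,S)\le c_i\,m_i(S)\le1$. If $p_i=0$, the lower bound holds by definition of $m_i(S)$. Otherwise, it is the weak version of Condition~\ref{c3} when $c_i=q_i$, and it follows from $m_i(S)\ge\phi(0,S-i)\ge\phi(0,S)$ when $c_i=1$. The summation that gave \eqref{eq:identity} now gives
\begin{equation}\label{eq:sandwich}
f(S)-\tau\big(\psi(S)+a(S)\big)
\ \le\ \sum_{i\in S}m_i(S)\,z_i
\ \le\ f(S)-\tau\big(\psi(S)+a(S)\,\phi(0,S)\big).
\end{equation}
Under Condition~\ref{c3}, the second inequality is an equality. In all cases, the right-hand side is at most $f(S)-\tau+\tau h(S)$.

\paragraph{The prophet.}
A feasible set has load at most $L$, where $L=1$, $1/(1-\beta)$, and $2$ in the three rows, respectively. Taking $S=S^*$ in \eqref{eq:sandwich} and using $L\ge1$, we get
$$
\sum_{i\in N}\E{z_i^+}\ \ge\
\begin{cases}
\OPT-L\tau & \text{under Condition~\ref{c3}},\\
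\OPT-(\gamma+L)\tau & \text{in general}.
\end{cases}
$$
Since $\OPT\ge\rho\tau$, this is at least $\tau$ in the first two rows and at least $2\tau$ in the third. Let $E$ be the eligible set and put $y_i=z_i\mathbf 1\{i\in E\}\ge0$, which depends only on item $i$. By the choice of $I$ in the third row, we have $\sum_i\E{y_i}\ge\tau$ in every row.

\paragraph{The policy.}
If an eligible item $i$ is rejected, then $a(A)\ge1$. Indeed, in the first row $|A|=k$, and in the second $b(A)>B-b_i\ge(1-\beta)B$. In the third row $b(A)>B/2$: for $I=[0,B/2]$ this follows from $b(A)>B-b_i$, and for $I=(B/2,B]$ it follows from $A\neq\emptyset$.

So either $A=E$, or $h$ vanishes on every superset of $A$. As before, $h(A)=h(E)$, and an item with $y_i>0$ satisfies $m_i(A)\ge h(E-i)$ if $i\in A$, and $h(E-i)=0$ if $i\notin A$. Taking $S=A$ in \eqref{eq:sandwich} therefore gives \eqref{eq:policy} with $y_i$ in place of $z_i^+$. Since $y_i$ is independent of $h(E-i)$, and $h(E-i)\ge h(E)$, we conclude that
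$$
\E{f(A)}-\tau\ \ge\ \Big(\sum_{i\in N}\E{y_i}-\tau\Big)\,\E{h(E)}\ \ge\ 0.
$$
This proves the theorem.\qed

\section*{Conclusion and Further Directions}

The unconstrained and the cardinality-constrained prophet inequalities for assortment selection both follow from identity \eqref{eq:identity}, evaluated at the prophet's set and at the policy's. We do not know whether the factor $4$ for knapsack constraints is optimal. The proof also relies on the fact that a rejected eligible item certifies that the whole assortment is full. This fails for general matroids, so the question about matroid constraints raised in \cite{GHPZ23} needs a further idea.

\end{document}
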